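\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\sK{{\mathcal K}}
\def\sN{{\mathcal N}}
\def\sP{{\mathcal P}}
\def\sS{{\mathcal S}}
\def\sT{{\mathcal T}}
\def\sU{{\mathcal U}}
\def\supp{\mathrm{supp}}
\def\cf{\mathrm{cf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{discussion}[thm]{Discussion}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{shan}[thm]{Standing Hypotheses and Notation}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Maximal Resolvability of Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ceder and Pearson (1967) asked whether every $\omega$-resolvable space is
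maximally resolvable. For Tychonoff spaces the answer is negative in ZFC,
and Comfort and Hu showed that counterexamples arise by expanding
any suitably restricted topology. Here the question is settled for topological
groups: a counterexample is equiconsistent with a measurable cardinal.
Specifically, let $G$ be a topological group, abelian or not, of dispersion
character $\kappa>\omega$. We show that $G$ is maximally resolvable in each of
these cases:
(a)~no inner model has a measurable cardinal;
(b)~$\kappa$ is the successor of a regular cardinal;
(c)~$\kappa$ is less than the first fixed point of the aleph function;
(d)~$\kappa\geq\beth_\omega$ and no cardinal $\leq\kappa$ is weakly inaccessible.
On the other hand, for $\kappa$ measurable and $\omega\leq\tau<\kappa$ some group
of dispersion character $\kappa$ is $\tau$-resolvable but not
$\tau^+$-resolvable. With known results on countable groups, (a) shows it to be
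consistent with ZFC that {\it every} nondiscrete Hausdorff topological group is
maximally resolvable.

{\sl MSC Primary 54A25, 22A05, 03E55; Secondary 03E02, 03E35, 54A10, 54H11}
\end{abstract}

\section{Introduction, Notation and Preliminaries}

This paper is about partitions of topological groups into dense sets. The
positive results use nothing beyond the joint continuity of multiplication, so
they are stated for {\it paratopological} groups and without separation axioms.
The examples in Theorem~\ref{meas} are zero-dimensional Hausdorff topological groups.

\begin{notation}
{\rm
We write $[X]^\tau$ and $[X]^{<\omega}$ for the families of subsets of $X$ of size
$\tau$ and of finite size. For a function $d$ on pairs of ordinals and
$\alpha<\beta$, we write $d(\alpha,\beta)$ for $d(\{\alpha,\beta\})$. The relation
$\rho\not\rightarrow[\rho]^2_\rho$ says that some $d:[\rho]^2\rightarrow\rho$ maps
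$[A]^2$ onto $\rho$ for every $A\in[\rho]^\rho$. An indexed family
$\{A_i:i\in I\}$ is {\it point-finite} if $\{i\in I:x\in A_i\}$ is finite for every $x$.

Groups are written multiplicatively, with identity $e$. The subgroup generated by
$S$ is $\langle S\rangle$, and $V^n$ is the set of products of $n$ elements of $V$.
For a subgroup $H$, a set $A$ is {\it $H$-invariant} if $HA=A$, that is, if $A$ is
a union of right cosets $Hx$. A group is {\it Boolean} if it satisfies $x^2=e$.

The {\it dispersion character} of a space $X$ is
$\Delta(X):=\min\{|U|:U\neq\emptyset,\ U\mbox{ open}\}$.
}
\end{notation}

\begin{definition}
{\rm (Hewitt \cite{hewitt}, Ceder \cite{ceder}.) A space $X$ is
\begin{itemize}
\item[(i)] {\it $\tau$-resolvable} if it has $\tau$-many pairwise disjoint dense
subsets; equivalently, if some $c:X\rightarrow\tau$ takes every value on every
nonempty open set;
\item[(ii)] {\it maximally resolvable} if it is $\tau$-resolvable for $\tau=\Delta(X)$.
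\end{itemize}
}
\end{definition}

\begin{discussion}\label{history}
{\rm
(a) The question of Ceder and Pearson \cite{cp} was answered in ZFC, for Tychonoff
spaces, by Juh\'asz, Soukup and Szentmikl\'ossy \cite{jss}. Comfort and Hu
\cite{ch} then showed that the failure is pervasive: every maximally resolvable
Tychonoff space whose Souslin number is at most its dispersion character has a
finer Tychonoff topology, of the same dispersion character, which is
$\omega$-resolvable and not maximally resolvable. When the given space is a
topological group, one may ask whether the finer topology can be a group topology.

(b) The systematic study of resolvability in groups began with Comfort and van
Mill \cite{cvm}, who proved that an abelian group with no infinite Boolean
subgroup is $2$-resolvable in every nondiscrete Hausdorff group topology. Earlier,
Malykhin \cite{malykhin} had constructed under Martin's Axiom a countable
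nondiscrete Hausdorff Boolean group which is not $2$-resolvable. For nondiscrete
Hausdorff topological groups which are not $\omega$-resolvable, two results will be
used in Corollary~\ref{allgroups}. Zelenyuk \cite{zelenyuk} showed that a countable
such group has an open Boolean subgroup, and Protasov \cite{protasov} showed that
the existence of an abelian such group implies that of a P-point in
$\beta\omega\setminus\omega$; see also \cite{zelbook}.

Maximal resolvability has been known under additional hypotheses on the group.
Malykhin and Protasov \cite{mp} proved it for infinite totally bounded groups and for
uncountable $\aleph_0$-bounded groups. For abelian groups at suitable regular
cardinals it can be read off from the colorings of sumsets due to
Fern\'andez-Bret\'on and Rinot \cite{fbr}.

(c) Our principal result, Theorem~\ref{general}, assumes nothing about the group
except that its dispersion character is uncountable. Its closest relative is the
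theorem of Juh\'asz and Magidor \cite{jm} that a monotonically normal space which
is not maximally resolvable is equiconsistent with a measurable cardinal. As in
their work, the lower bound depends on Donder's theorem on ultrafilters. The two
classes behave differently, however. There may be a monotonically normal
counterexample of dispersion character $\aleph_\omega$ \cite{jm}, while for groups
this is refuted in ZFC by Theorem~\ref{general}(c).
}
\end{discussion}

We collect the results from set theory on which the positive theorems depend.

\begin{theorem}\label{quoted}
{\rm (a) (Shelah; Moore \cite{moore} for $\nu=\omega_1$; see \cite{rt} for a uniform proof.)}
Let $\nu$ be the successor of an infinite regular cardinal. There is
$d:[\nu]^2\rightarrow\nu$ such that for all $A,B\in[\nu]^\nu$ and $\xi<\nu$ there are
$\alpha\in A$ and $\beta\in B$ with $\alpha<\beta$ and $d(\alpha,\beta)=\xi$.

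{\rm (b) (Todor\v{c}evi\'c \cite{todorcevic}, with Shelah's theorem on scales; see \cite{bm}.)}
If $\mu$ is singular and $\rho\not\rightarrow[\rho]^2_\rho$ for all uncountable regular
$\rho<\mu$, then $\mu^+\not\rightarrow[\mu^+]^2_{\mu^+}$.

{\rm (c) (Shelah \cite{rgch}.)} Let $\kappa\geq\beth_\omega$. For every sufficiently
large regular $\nu<\beth_\omega$ there is $\sP\subseteq[\kappa]^\nu$ with
$|\sP|\leq\kappa$ such that each member of $[\kappa]^\nu$ is covered by fewer than
$\nu$ members of $\sP$.

{\rm (d) (Donder \cite{donder}; see also \cite{lipparini}(1.6).)} If no inner model has a
measurable cardinal, $p$ is a uniform ultrafilter on an infinite cardinal $\kappa$, and
$\theta<\kappa$, then there is a point-finite family $\{A_\eta:\eta<\theta\}$ of members of $p$.

{\rm (e) (Dodd and Jensen \cite{dj}.)} If no inner model has a measurable cardinal,
then there is an inner model of {\rm ZFC + GCH} (the core model) such that each
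uncountable set of ordinals is contained in a member of that model of the same
cardinality.
\end{theorem}

The following normal form is familiar from Protasov's work on partitions of groups.

\begin{definition}\label{tower}
{\rm
A {\it tower} of length $\rho$ (an infinite cardinal) is a nondecreasing sequence
$\{L_\alpha:\alpha<\rho\}$ of subgroups of a group, with
$L_\delta=\bigcup_{\alpha<\delta}L_\alpha$ for limit $\delta<\rho$. Write
$L:=\bigcup_{\alpha<\rho}L_\alpha$. For each $\alpha<\rho$ fix a set
$T_\alpha\subseteq L_{\alpha+1}\setminus L_\alpha$ with exactly one point in each
right coset of $L_\alpha$ contained in $L_{\alpha+1}\setminus L_\alpha$.

Each $x\in L\setminus L_0$ lies in exactly one set $L_{\alpha+1}\setminus L_\alpha$,
and then $x=yt$ for unique $y\in L_\alpha$ and $t\in T_\alpha$. By induction on
$\alpha$, each $x\in L$ therefore has a unique expression
$$
x=h\,t_1t_2\cdots t_n\qquad(n<\omega,\ h\in L_0,\ t_i\in T_{\alpha_i},\
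\alpha_1<\cdots<\alpha_n).
$$
We set $\supp(x):=\{\alpha_1,\ldots,\alpha_n\}$. For $\gamma<\rho$ we denote by
$x^{[\gamma]}$ the product, in order, of those $t_i$ for which $\alpha_i\geq\gamma$.
}
\end{definition}

\begin{lemma}\label{supp}
{\rm [With the notation of \ref{tower}.]} Let $x\in L$ and $\gamma<\rho$.

{\rm (a)} $x\in L_\gamma$ if and only if $\supp(x)\subseteq\gamma$; and always
$x\in L_\gamma\,x^{[\gamma]}$.

{\rm (b)} If $y\in L_\gamma$ then
$\supp(y\,x^{[\gamma]})=\supp(y)\cup(\supp(x)\setminus\gamma)$.

{\rm (c)} If $y\in L_\gamma$ then $\supp(yx)\setminus\gamma=\supp(x)\setminus\gamma$.

{\rm (d)} If $a\in L_{\gamma+1}\setminus L_\gamma$ then $\gamma\in\supp(x)\cup\supp(ax)$.
\end{lemma}

Proof. Part (a) is clear. For (b), the expression for $y$ followed by that for
$x^{[\gamma]}$ is an expression of the required form. Part (c) follows from (a) and (b).

(d) Suppose that $\gamma\notin\supp(x)$. Then $x=h\,x^{[\gamma+1]}$ with
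$h\in L_\gamma$. Since $ah\in L_{\gamma+1}\setminus L_\gamma$ we have
$\gamma\in\supp(ah)$ by (a), and $\supp(ah)\subseteq\supp(ax)$ by (b).~$\square$

\medskip
The next lemma treats the small groups out of which the general partition will be
assembled. For abelian groups, colorings of this kind appear in \cite{fbr}.

\begin{lemma}\label{absolute}
Let $\nu$ be the successor of an infinite regular cardinal, and let $L$ be a group
with $|L|=\nu$. There is $c_L:L\rightarrow\nu$ such that for all $X\in[L]^\nu$,
$z,g\in L$ and $\xi<\nu$ there are $a,b\in X$ with $c_L(zabg)=\xi$.
\end{lemma}

Proof. Express $L$ as the union of a tower $\{L_\alpha:\alpha<\nu\}$ with
$L_0=\{e\}$ and each $|L_\alpha|<\nu$. Take $d$ as in Theorem~\ref{quoted}(a),
identify its range with ${\mathbb Z}\times\nu$, and write $d=(m,\ell)$. For
$x\in L$ with $\supp(x)=\{\alpha_1<\cdots<\alpha_n\}$ set
$$
k(x):=\sum_{1\leq i<n}m(\alpha_i,\alpha_{i+1}).
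$$
If $1\leq k(x)<n$ let $c_L(x):=\ell(\alpha_{k(x)},\alpha_{k(x)+1})$, and otherwise let
$c_L(x):=0$.

Let $X,z,g,\xi$ be given. For each limit $\delta<\nu$ choose $b_\delta\in X$ with
$b_\delta g\notin L_\delta$, and write
$$
b_\delta g=h_\delta u_\delta,\quad\mbox{where } u_\delta:=(b_\delta g)^{[\delta]}
\mbox{ and } h_\delta\in L_\delta.
$$
Then $\emptyset\neq\supp(u_\delta)\subseteq\nu\setminus\delta$. Each $h_\delta$ lies
in $L_\gamma$ for some $\gamma<\delta$, and $|L_\gamma|<\nu$. So by Fodor's lemma
there is a stationary set $S$ on which $h_\delta$ has a constant value $h$ and
$k(u_\delta)$ has a constant value $k_1$. Further, since $|zXh|=\nu$ there is
$Y\in[zXh]^\nu$ on which $|\supp(y)|$ has a constant value $n\geq1$ and $k(y)$ has
a constant value $k_0$. The sets
$$
A:=\{\max\supp(y):y\in Y\}\quad\mbox{and}\quad B:=\{\min\supp(u_\delta):\delta\in S\}
$$
are unbounded in $\nu$. Hence there are $y=zah\in Y$ (with $a\in X$) and
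$\delta\in S$ such that $\alpha:=\max\supp(y)$ and $\beta:=\min\supp(u_\delta)$ satisfy
$$
\alpha<\beta\quad\mbox{and}\quad d(\alpha,\beta)=(n-k_0-k_1,\ \xi).
$$
Let $x:=zab_\delta g=yu_\delta$. By Lemma~\ref{supp}(b), $\supp(x)$ consists of
$\supp(y)$ followed by $\supp(u_\delta)$. Thus $k(x)=k_0+m(\alpha,\beta)+k_1=n$, and
the $n$-th and $(n+1)$-st elements of $\supp(x)$ are $\alpha$ and $\beta$. So
$c_L(x)=\xi$.~$\square$

\section{Labelled Cosets: Transfer from Small Subgroups to $G$}

The coloring of Lemma~\ref{absolute} does not depend on a topology, and no such
coloring is available at every cardinal. For example, if $\kappa$ is weakly compact
then each two-coloring of the Boolean group $[\kappa]^{<\omega}$ is constant on the
products of pairs of distinct elements of some set of size $\kappa$. Our plan is to
apply Lemma~\ref{absolute} on cosets of small subgroups, each coset being made
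responsible for a single color, its {\it label}. We arrange that no point lies in
infinitely many of the chosen cosets, while every nonempty open set contains a
large part of a coset with any prescribed label.

\begin{shan}\label{shan}~~

{\rm
(1) $G$ is a paratopological group with $|G|=\Delta(G)=\kappa>\omega$;

(2) $\sN$ is the filter of neighborhoods of $e$, so that $|V|=\kappa$ for each
$V\in\sN$; and

(3) $\{G_\alpha:\alpha<\kappa\}$ is a tower with union $G$, with $G_0=\{e\}$ and each
$|G_\alpha|<\kappa$. (Enumerate $G$ in type $\kappa$, and let $G_\alpha$ be generated
by the first $\alpha$ elements.)
}
\end{shan}

Two conditions are needed, one on the cardinal and one on the topology.

\begin{definition}\label{CR}
{\rm
(a) ${\bf C}(\kappa)$ is this statement: There are $\nu<\kappa$, the successor of an
infinite regular cardinal, and $\sP\subseteq[\kappa]^\nu$ with $|\sP|\leq\kappa$, such
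that for each $Y\in[\kappa]^\nu$ some $P\in\sP$ satisfies $|P\cap Y|=\nu$.

(b) ${\bf R}(G)$ is this statement: For each subgroup $H$ with $|H|<\kappa$ and each
cardinal $\theta<\kappa$ there is a point-finite family $\{A_\eta:\eta<\theta\}$ of
$H$-invariant subsets of $G$, each of which meets every member of $\sN$.
}
\end{definition}

\begin{lemma}\label{glue}
{\rm [With the conventions of \ref{shan}.]} Let $\nu$ be the successor of an infinite
regular cardinal. For $i\in I$ let $K_i$ be a subgroup of $G$ with $|K_i|=\nu$, let
$C_i$ be a right coset of $K_i$, and let $\xi_i<\kappa$. If $\{C_i:i\in I\}$ is
point-finite, then there is $c:G\rightarrow\kappa$ such that for all
$$
i\in I,\quad X\in[K_i]^\nu,\quad z\in K_i\quad\mbox{and}\quad w\in C_i
$$
there are $a,b\in X$ with $c(zabw)=\xi_i$.
\end{lemma}

Proof. Consider the smallest equivalence relation on $\bigcup_{i\in I}C_i$ under which
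each $C_i$ lies in a single class. Each $C_i$ meets $C_j$ for at most $\nu$ indices
$j$. Hence each class $Z$ satisfies $|Z|=\nu$, and the set
$I_Z:=\{i\in I:C_i\subseteq Z\}$ satisfies $|I_Z|\leq\nu$.

For each class $Z$ fix $u\in Z$ and a map $\varphi$ of $\nu$ onto
$\{\xi_i:i\in I_Z\}$. The group $L:=\langle Zu^{-1}\rangle$ has cardinality $\nu$. With
$c_L$ as in Lemma~\ref{absolute}, define
$$
c(x):=\varphi(c_L(xu^{-1}))\quad\mbox{for } x\in Z.
$$
Outside $\bigcup_{i\in I}C_i$ let $c$ take the value $0$.

Now let $i\in I_Z$, and let $X,z,w$ be as in the statement. We have
$K_i=(C_iu^{-1})(C_iu^{-1})^{-1}\subseteq L$ and $g:=wu^{-1}\in L$. Choose $\zeta<\nu$
with $\varphi(\zeta)=\xi_i$, and then $a,b\in X$ with $c_L(zabg)=\zeta$. Since
$zabw\in K_iw=C_i\subseteq Z$, we have $c(zabw)=\xi_i$.~$\square$

\begin{theorem}\label{transfer}
{\rm [With the conventions of \ref{shan}.]} If ${\bf C}(\kappa)$ and ${\bf R}(G)$ hold,
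then $G$ is $\kappa$-resolvable.
\end{theorem}

Proof. Take $\nu$ and $\sP$ as in ${\bf C}(\kappa)$, with $\sP$ regarded as a family of
subsets of $G$. Let $\sK$ be the family of all subgroups
$$
\langle(P\cap G_\alpha)\cup\{z\}\rangle\qquad
(P\in\sP,\ \alpha<\kappa,\ |P\cap G_\alpha|=\nu,\ z\in G).
$$
Then $|\sK|\leq\kappa$, and each member of $\sK$ has cardinality $\nu$ and is contained in
some $G_\gamma$. We claim that
\begin{equation}\label{thick}
\mbox{for all $z\in G$ and $V\in\sN$ there is $K\in\sK$ with $z\in K$ and $|V\cap K|=\nu$.}
\end{equation}
Indeed, the union of a chain of sets of size less than $\nu$ has size at most $\nu$,
while $|V|=\kappa>\nu$. So for some $\alpha<\kappa$ there is $Y\in[V\cap G_\alpha]^\nu$.
Choose $P\in\sP$ with $|P\cap Y|=\nu$; then $K:=\langle(P\cap G_\alpha)\cup\{z\}\rangle$
is as required.

Let $\{(K_\eta,\xi_\eta):\eta<\kappa\}$ list $\sK\times\kappa$. For each $\beta<\kappa$
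use ${\bf R}(G)$ to choose a point-finite family $\{A^\beta_\eta:\eta<\beta\}$ of
$G_{\beta+1}$-invariant sets, each meeting every member of $\sN$. Supports being taken
in the tower of \ref{shan}(3), set
$$
B^\beta_\eta:=\{w\in A^\beta_\eta:\beta\in\supp(w)\}\qquad(\eta<\beta<\kappa).
$$
Since supports are finite, the whole family $\{B^\beta_\eta:\eta<\beta<\kappa\}$ is
point-finite. By Lemma~\ref{supp}(c), each $B^\beta_\eta$ is $G_\beta$-invariant.

Let $I$ be the set of triples $(\beta,\eta,C)$ such that $\eta<\beta<\kappa$,
$K_\eta\subseteq G_\beta$, and $C=K_\eta w$ for some $w\in B^\beta_\eta$. To such a
triple assign the subgroup $K_\eta$, the coset $C$ and the label $\xi_\eta$. For fixed
$\beta$ and $\eta$ these cosets are pairwise disjoint subsets of $B^\beta_\eta$. So the
family of cosets indexed by $I$ is point-finite, and Lemma~\ref{glue} provides a function
$c:G\rightarrow\kappa$.

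Let $U\subseteq G$ be open and nonempty, and let $\xi<\kappa$. We show that $c$ takes the
value $\xi$ on $U$. Choose $z\in U$, and $V\in\sN$ with $zV^4\subseteq U$. By
(\ref{thick}) there is $\eta<\kappa$ such that $\xi_\eta=\xi$, $z\in K_\eta$, and
$X:=V\cap K_\eta$ has cardinality $\nu$. Since $V$ is contained in no $G_\gamma$, there
are $\beta>\eta$ and $a$ such that
$$
K_\eta\subseteq G_\beta\quad\mbox{and}\quad a\in V\cap(G_{\beta+1}\setminus G_\beta).
$$
Choose $w_0\in V\cap A^\beta_\eta$. Both $w_0$ and $aw_0$ belong to
$V^2\cap A^\beta_\eta$, and by Lemma~\ref{supp}(d) one of them, say $w$, belongs to
$B^\beta_\eta$. Then $(\beta,\eta,K_\eta w)\in I$, so $c$ takes the value $\xi$ on
$zXXw\subseteq zV^4\subseteq U$.~$\square$

\section{Labelled Cosets: Applications}

We prove first item (a) of the Abstract, in the case $|G|=\Delta(G)$. No assumption on
cardinal arithmetic is made.

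\begin{theorem}\label{noinner}
{\rm [With the conventions of \ref{shan}.]} If $\kappa$ is the successor of a regular
cardinal, or if no inner model has a measurable cardinal, then $G$ is $\kappa$-resolvable.
\end{theorem}

Proof. In the first case take $c_G$ as in Lemma~\ref{absolute}. Each nonempty open set
contains a set $zV^2$ with $V\in\sN$, and $c_G$ takes every value there.

In the second case we may now assume that $\kappa>\omega_1$, and we verify the hypotheses
of Theorem~\ref{transfer}. We begin with ${\bf R}(G)$. Since every member of $\sN$ has
cardinality $\kappa$, there is a uniform ultrafilter $p\supseteq\sN$ on $G$. Let $H$ be a
subgroup with $|H|<\kappa$, and let $\theta<\kappa$. The image of $p$ under the map
$x\mapsto Hx$ is a uniform ultrafilter on a set of cardinality $\kappa$. By
Theorem~\ref{quoted}(d) it contains a point-finite family indexed by $\theta$. The
preimages in $G$ of these sets form a point-finite family of $H$-invariant members of $p$,
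and each of them meets every member of $\sN$.

For ${\bf C}(\kappa)$, take $\nu=\omega_1$ if $\cf(\kappa)\neq\omega_1$, and $\nu=\omega_2$
otherwise. Then $\nu<\kappa$ and $\nu\neq\cf(\kappa)$, so each $Y\in[\kappa]^\nu$ has a
bounded subset of cardinality $\nu$. Let $\sP$ be the family of bounded subsets of
$\kappa$ which have cardinality $\nu$ and belong to the core model. By
Theorem~\ref{quoted}(e), every bounded member of $[\kappa]^\nu$ is contained in a member of
$\sP$. Since the core model satisfies GCH, it contains at most $|\alpha|^+\leq\kappa$
subsets of each infinite $\alpha<\kappa$. So $|\sP|\leq\kappa$.~$\square$

\medskip
We turn to items (c) and (d). Here Donder's theorem is not available, and we obtain
${\bf R}(G)$ from the group operation instead. Say that a set $V$ is {\it cofinal} in a
tower $\{L_\alpha:\alpha<\rho\}$ with union $L$ if $V\cap L$ is contained in no $L_\alpha$.

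\begin{lemma}\label{towertags}
Let $\{L_\alpha:\alpha<\rho\}$ be a tower in $G$ with union $L$, where $\rho$ is regular and
$\rho\not\rightarrow[\rho]^2_\rho$. There is a point-finite family $\{B_\eta:\eta<\rho\}$ of
$L_0$-invariant subsets of $L\setminus L_0$ such that $V^2$ meets every $B_\eta$ whenever
$e\in V\subseteq G$ and $V$ is cofinal in the tower.
\end{lemma}

Proof. Let $d$ witness $\rho\not\rightarrow[\rho]^2_\rho$, and set
$$
B_\eta:=\{x\in L:d(\alpha,\beta)=\eta\mbox{ for some $\alpha<\beta$ in }\supp(x)\}.
$$
These sets miss $L_0$ and form a point-finite family. They are $L_0$-invariant by
Lemma~\ref{supp}(c). If $V$ is cofinal, then $V$ meets $L_{\alpha+1}\setminus L_\alpha$ for
$\rho$-many $\alpha$. So for each $\eta<\rho$ there are $\alpha<\beta$ with
$d(\alpha,\beta)=\eta$ and points $a\in V\cap(L_{\alpha+1}\setminus L_\alpha)$ and
$b\in V\cap(L_{\beta+1}\setminus L_\beta)$. Both $b$ and $ab$ lie in $V^2$ and have $\beta$
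in their support. By Lemma~\ref{supp}(d), one of them also has $\alpha$ in its
support.~$\square$

\begin{lemma}\label{Rzfc}
{\rm [With the conventions of \ref{shan}.]} If $\rho\not\rightarrow[\rho]^2_\rho$ for every
uncountable regular $\rho\leq\kappa$, then ${\bf R}(G)$ holds.
\end{lemma}

Proof. Let $H$ and $\theta$ be as in Definition~\ref{CR}(b). If $\kappa$ is regular, express
$G$ as the union of a tower of length $\kappa$ which begins with $H$ and whose members have
cardinality less than $\kappa$. Every $V\in\sN$ is cofinal in it, and every member of $\sN$
contains a set $V^2$ with $V\in\sN$. So Lemma~\ref{towertags} gives the required family.

Now let $\kappa$ be singular. Enlarging $\theta$, we assume that
$|H|+\cf(\kappa)\leq\theta<\kappa$. Suppose for a contradiction that no family as in
\ref{CR}(b) exists for $H$ and $\theta$.

Call $\sS$ {\it admissible} if $\sS$ is a cover of $G$ by at most $\theta$ subsets, each of
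cardinality less than $\kappa$, and $H\in\sS$. Such families exist, since
$\cf(\kappa)\leq\theta$. For admissible $\sS$, cardinals $\mu\geq\theta$ and $x\in G$, set
$$
H(\sS,\mu):=\Big\langle\bigcup\{S\in\sS:|S|\leq\mu\}\Big\rangle
\quad\mbox{and}\quad
v_\sS(x):=\min\{\mu\geq\theta:x\in H(\sS,\mu)\}.
$$
Then $H\subseteq H(\sS,\mu)$ and $|H(\sS,\mu)|\leq\mu$. The function $v_\sS$ is constant on
each right coset of $H$, and its values lie in the set $\{|S|+\theta:S\in\sS\}$, which has
at most $\theta$ elements. If $\sS\subseteq\sS'$ then $v_{\sS'}\leq v_\sS$.

\medskip
\underline{Claim}. For each admissible $\sS$ there are an admissible $\sS'\supseteq\sS$ and
$V\in\sN$ such that $v_{\sS'}(x)<v_\sS(x)$ for all $x\in V\setminus H(\sS,\theta)$.

\medskip
To see this, let $M$ be the range of $v_\sS$ and let $M':=\{\mu\in M:\cf(\mu)>\theta\}$. For
$\mu\in M'$ the set $L^\mu_0:=\{x\in G:v_\sS(x)<\mu\}$ is the union of a chain of at most
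$\theta$ subgroups, each of cardinality less than $\mu$. So it is a subgroup containing $H$,
and $|L^\mu_0|<\mu$. Extend it to a tower $\{L^\mu_\alpha:\alpha<\cf(\mu)\}$ with union
$H(\sS,\mu)$ and with each $|L^\mu_\alpha|<\mu$. Let $\{B^\mu_\eta:\eta<\cf(\mu)\}$ be the
family given for this tower by Lemma~\ref{towertags}.

Since $v_\sS$ has the constant value $\mu$ on $B^\mu_\eta$, the $H$-invariant sets
$$
A_\eta:=\bigcup_{\mu\in M'}B^\mu_\eta\qquad(\eta<\theta)
$$
form a point-finite family. By our supposition there are $\eta<\theta$ and $V\in\sN$ with
$V^2\cap A_\eta=\emptyset$. Then $V$ is cofinal in none of these towers, so
$|V\cap H(\sS,\mu)|<\mu$ for each $\mu\in M'$. If $\mu\in M\setminus M'$ then
$\cf(\mu)\leq\theta$, so $H(\sS,\mu)$ is itself a union of at most $\theta$ sets of
cardinality less than $\mu$.

Thus for every $\mu\in M$ the set $V\cap H(\sS,\mu)$ is a union of at most $\theta$ sets of
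cardinality less than $\mu$. Adjoin all these sets to $\sS$ to form $\sS'$, which is
admissible. If $x\in V$ and $v_\sS(x)=\mu>\theta$, then $x\in S$ for some $S\in\sS'$ with
$|S|<\mu$, so $v_{\sS'}(x)\leq|S|+\theta<\mu$. The Claim is proved.

Using the Claim at successor steps and taking unions at limits, define a nondecreasing
sequence $\{\sS_i:i<\theta\}$ of admissible families and sets $V_i\in\sN$ such that
$$
E_i:=\{x\in G:v_{\sS_{i+1}}(x)<v_{\sS_i}(x)\}\supseteq V_i\setminus H(\sS_i,\theta).
$$
Each $E_i$ is $H$-invariant. Each $E_i$ meets every $V\in\sN$, since
$|V\cap V_i|=\kappa>\theta\geq|H(\sS_i,\theta)|$. Finally $\{E_i:i<\theta\}$ is point-finite,
because for fixed $x$ the nonincreasing sequence of cardinals $v_{\sS_i}(x)$ can drop only
finitely often. This contradicts our supposition.~$\square$

\begin{theorem}\label{zfc}
{\rm [With the conventions of \ref{shan}.]} The group $G$ is $\kappa$-resolvable if either

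{\rm (i)} $\kappa$ is less than the first fixed point of the aleph function; or

{\rm (ii)} $\kappa\geq\beth_\omega$ and no cardinal $\leq\kappa$ is weakly inaccessible.
\end{theorem}

Proof. In both cases every uncountable regular $\rho\leq\kappa$ is a successor cardinal. By
induction, using (a) and (b) of Theorem~\ref{quoted}, each such $\rho$ satisfies
$\rho\not\rightarrow[\rho]^2_\rho$. So ${\bf R}(G)$ holds by Lemma~\ref{Rzfc}, and by
Theorem~\ref{transfer} it is enough to verify ${\bf C}(\kappa)$.

(i) By Theorem~\ref{noinner} we may assume that $\kappa$ is $\aleph_\gamma$ or
$\aleph_{\gamma+1}$ with $\gamma$ a limit ordinal. Here $\gamma<\aleph_\gamma$, so
$\nu:=|\gamma|^{++}<\aleph_\gamma$. Every limit cardinal $\leq\kappa$ has cofinality at most
$|\gamma|$, so no cardinal $\sigma$ with $\nu<\sigma\leq\kappa$ has cofinality $\nu$.

For cardinals $\sigma$ with $\nu\leq\sigma\leq\kappa$ we define $\sP_\sigma\subseteq[\sigma]^\nu$
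by recursion, so that $|\sP_\sigma|\leq\sigma$ and each $Y\in[\sigma]^\nu$ meets some member of
$\sP_\sigma$ in $\nu$ points. Let $\sP_\nu:=\{\nu\}$. For $\sigma>\nu$, transfer
$\sP_{|\alpha|}$ by a bijection to each ordinal $\alpha$ with $\nu\leq\alpha<\sigma$, and let
$\sP_\sigma$ be the union of the resulting families. This suffices because
$\cf(\sigma)\neq\nu$, so that each $Y\in[\sigma]^\nu$ has $\nu$ points below some such $\alpha$.
Then $\sP_\kappa$ witnesses ${\bf C}(\kappa)$.

(ii) Apply Theorem~\ref{quoted}(c) with $\nu<\beth_\omega$ a sufficiently large successor of a
regular cardinal. If $Y\in[\kappa]^\nu$ is covered by fewer than $\nu$ sets, then one of them
contains $\nu$ points of $Y$.~$\square$

\medskip
Some restriction on $\kappa$, or on the universe, is necessary. The group $B$ in the next
proof has been studied by Sipacheva \cite{sipacheva} in connection with extremal
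disconnectedness. A measurable cardinal was used earlier by Eckertson \cite{eckertson} to
obtain a Tychonoff space answering the question of Ceder and Pearson.

\begin{theorem}\label{meas}
Let $\kappa$ be measurable and let $\omega\leq\tau<\kappa$. There is a zero-dimensional
Hausdorff Boolean topological group $G$ such that

{\rm (a)} $|G|=\Delta(G)=\kappa$;

{\rm (b)} $G$ is $\tau$-resolvable; and

{\rm (c)} $G$ is not $\tau^+$-resolvable.
\end{theorem}

Proof. Let $p$ be a normal ultrafilter on $\kappa$. Let $B$ be the group $[\kappa]^{<\omega}$
under symmetric difference, with the subgroups $[A]^{<\omega}$ ($A\in p$) as a base at the
identity. Let $H$ be the group $[\tau]^{<\omega}$, with the subgroups
$[\tau\setminus F]^{<\omega}$ ($F$ finite) as a base at the identity. Then $G:=B\times H$ is
a zero-dimensional Hausdorff Boolean group, and (a) is clear.

(b) Partition $\tau$ into unbounded sets $S_\xi$ ($\xi<\tau$). Every neighborhood of a point
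$y\in H$ contains $y\cup\{\alpha\}$ for all sufficiently large $\alpha<\tau$. So the pairwise
disjoint sets $B\times\{y\in H:y\neq\emptyset,\ \max y\in S_\xi\}$ are dense in $G$.

(c) Let $c:G\rightarrow\tau^+$. The map on $B$ which sends $x$ to the function $c(x,\cdot)$ has
at most $2^\tau<\kappa$ values. By Rowbottom's theorem (\cite{kanamori}(7.17)) there is
$A\in p$ such that this map is constant on $[A]^n$ for each $n<\omega$. Then $c$ takes at most
$\tau$ values on the open set $[A]^{<\omega}\times H$.~$\square$

\section{The General Case}

It remains to remove the assumption $|G|=\Delta(G)$, and to combine the results of Section~3
with what is known about countable groups.

\begin{lemma}\label{open}
Let $G$ be a paratopological group with $\Delta(G)=\kappa\geq\omega$. Then $G$ has an open
subgroup $G'$ with $|G'|=\Delta(G')=\kappa$. If any open subgroup of $G$ is
$\kappa$-resolvable, then so is $G$.
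\end{lemma}

Proof. Translations are homeomorphisms, so $e$ has an open neighborhood $V$ with $|V|=\kappa$.
Take $G':=\langle V\rangle$. For the second statement, the cosets of an open subgroup
partition $G$ into open sets homeomorphic to that subgroup.~$\square$

\begin{theorem}\label{general}
Let $G$ be a paratopological group with $\Delta(G)=\kappa>\omega$. Then $G$ is maximally
resolvable in each of these cases:

{\rm (a)} no inner model has a measurable cardinal;

{\rm (b)} $\kappa$ is the successor of a regular cardinal;

{\rm (c)} $\kappa$ is less than the first fixed point of the aleph function;

{\rm (d)} $\kappa\geq\beth_\omega$ and no cardinal $\leq\kappa$ is weakly inaccessible.
\end{theorem}

Proof. Apply Theorem~\ref{noinner} or Theorem~\ref{zfc} to the subgroup $G'$ of
Lemma~\ref{open}.~$\square$

\begin{corollary}\label{equi}
The following statements are equiconsistent over {\rm ZFC}.

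{\rm (i)} There is a measurable cardinal.

{\rm (ii)} Some Hausdorff topological group is $\omega$-resolvable but not maximally resolvable.

{\rm (iii)} Some paratopological group of uncountable dispersion character is not maximally
resolvable.
\end{corollary}

Proof. Statement (i) implies (ii) by Theorem~\ref{meas}. A group as in (ii) has uncountable
dispersion character, so (ii) implies (iii). If (iii) holds then (i) holds in an inner model,
by Theorem~\ref{general}(a).~$\square$

\begin{corollary}\label{allgroups}
{\rm (a)} If no inner model has a measurable cardinal, then every nondiscrete Hausdorff
topological group with no countable open Boolean subgroup is maximally resolvable.

{\rm (b)} If {\rm ZFC} is consistent, then the statement ``every nondiscrete Hausdorff
topological group is maximally resolvable'' is independent of {\rm ZFC}.
\end{corollary}

Proof. (a) Let $G$ be a nondiscrete Hausdorff topological group which is not maximally
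resolvable. Then $\Delta(G)$ is infinite, so $\Delta(G)=\omega$ by Theorem~\ref{general}(a). By
Lemma~\ref{open}, $G$ has a countable open subgroup $G'$, and no open subgroup of $G$ is
$\omega$-resolvable. By Zelenyuk's theorem (\ref{history}(b)), $G'$ has an open Boolean subgroup.

(b) Shelah's model without P-points \cite{wimmers} may be taken to be a set-generic extension
of the constructible universe. Such an extension has no inner model with a measurable
cardinal. If the statement failed there, the proof of (a) would give a nondiscrete Hausdorff
abelian group which is not $\omega$-resolvable, contrary to Protasov's theorem
(\ref{history}(b)). Under Martin's Axiom the statement fails, by Malykhin's
example.~$\square$

\begin{remarks}
{\rm
(a) Let $\sT$ be a Hausdorff group topology whose Souslin number is at most its dispersion
character $\kappa>\omega$, and suppose that one of the conditions of Theorem~\ref{general}
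holds. Then $\sT$ is maximally resolvable, so the theorem of Comfort and Hu \cite{ch} applies to
it. Their expansions $\sU_1$, $\sU_2$ and $\sU_4$ have dispersion character $\kappa$ and are not
maximally resolvable. By Theorem~\ref{general}, no expansion with these two properties makes the
multiplication continuous.

(b) Joint continuity cannot be weakened to separate continuity. Let $G$ be an abelian group of
any infinite cardinality $\kappa$, and let $p$ be a uniform idempotent ultrafilter on $G$. Call
$U$ open if $x^{-1}U\in p$ for each $x\in U$. This well-known topology (see \cite{zelbook}) is
translation-invariant, and its nonempty open sets have cardinality $\kappa$. It is not even
$2$-resolvable, since each $A\in p$ contains the nonempty open set $\{x\in A:x^{-1}A\in p\}$.
}
\end{remarks}

\section{Some Questions}

Corollary~\ref{equi} gives the consistency strength of a counterexample, but not its least
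possible size. Below the first weakly inaccessible cardinal, Theorem~\ref{general} leaves a gap
only when $\beth_\omega$ exceeds the first fixed point of the aleph function. By
Lemma~\ref{Rzfc}, what is missing there is the condition ${\bf C}(\kappa)$.

\begin{question}
{\rm
Is it a theorem of ZFC that a topological group $G$ is maximally resolvable whenever
$\Delta(G)>\omega$ and no cardinal $\leq\Delta(G)$ is weakly inaccessible? Whenever $\Delta(G)$
is an infinite successor cardinal?
}
\end{question}

The examples of Theorem~\ref{meas} are Boolean, and at $\kappa=\omega$ every Hausdorff example
has an open Boolean subgroup.

\begin{question}
{\rm
Suppose that some Hausdorff topological group of dispersion character $\kappa>\omega$ is not
maximally resolvable. Must there be a Boolean one?
}
\end{question}

Our last question is the analogue for groups of the second problem treated in \cite{ch}, which
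concerns extraresolvability.

\begin{question}
{\rm
Let $G$ be a maximally resolvable topological group with $|G|=\Delta(G)=\kappa>\omega$ in which
every set of cardinality less than $\kappa$ is nowhere dense. Must $G$ have $\kappa^+$-many
dense subsets whose pairwise intersections are nowhere dense?
}
\end{question}

\end{document}
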